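# Fermion induced electroweak baryogenesis below the electron EDM limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model of electroweak baryogenesis in which new fermions supply both the strong first order transition and the CP violation, and which satisfies the present limit on the electron electric dipole moment (EDM). It consists of two copies of the singlet-doublet sector of Egana-Ugrinovic, combined into Dirac fields that carry tau number. Doublets at 1.7 TeV induce the barrier. A light singlet reflects on the bubble wall and converts into tau neutrinos with a CP asymmetry, so strong sphalerons do not suppress the result and no light scalar is needed. We derive this source to all orders in the singlet mass, including the thermal mass and damping of the neutrino. For a wall velocity $v_w=0.1$, the observed asymmetry corresponds to $|d_e|\simeq1\times10^{-30}\,e\,$cm. This is about eighty times smaller than at the benchmark of the original model and four times below the current limit. The limit is met for $v_w\lesssim0.24$. The wall velocity is an input, and we do not recast LHC searches.

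## 1 Introduction

Electroweak baryogenesis [2] requires a strong first order phase transition and a new source of CP violation. That fermions can strengthen the transition was shown in [3,4]. Egana-Ugrinovic [1] proposed a model in which they perform both tasks, using one Majorana singlet and one vector-like doublet at the electroweak scale.

That model has three limitations.

1. Its benchmark nearly saturates the EDM limit of the time, $8.7\times10^{-29}\,e\,$cm. The present limit is $4.1\times10^{-30}\,e\,$cm [5], and the asymmetry is linear in the same phase.
2. Strong sphalerons erase most of the chiral asymmetry [6]. Ref. [1] assumes efficient conversion and suggests an additional light scalar to achieve it.
3. The source is computed at lowest order in mass over energy, with the wall width left free.

Later studies of fermion induced transitions, such as [7,8], concentrate on the potential. Models that obtain the asymmetry from singlet fermions and evade the EDM rely on new light or electroweak-breaking-scale scalar dynamics [10–13]. We know of no model in which fermions alone produce the barrier and the observed asymmetry within the limit of [5].

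We give one here. We raise the doublet mass $m_L$ to the TeV scale and keep the singlet light. The barrier then comes from a radiatively generated $\phi^6$ term. This mechanism is due to Davoudiasl, Lewis and Pontón [4] and realizes the potential of [9]. In this regime the EDM falls as $1/m_L^3$, while the Higgs-induced singlet mass falls only as $1/m_L$. Making the singlet a Dirac fermion allows it to couple to the tau doublet without generating a neutrino mass.

Lepton transport by singlet neutrinos reflecting on the wall goes back to Cohen, Kaplan and Nelson [10]. The closest work is [11,12]. There a singlet scalar sets the heavy masses, and the CP invariant of three heavy neutrinos is of sixth order in the active-sterile mixing. Our source needs one singlet and appears at second order. It arises because the singlet mass varies as $\phi^2$ across the wall, while its mixing with the neutrino varies as $\phi$. The new results are this source, its closed form, and the complete model.

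Section 2 defines the model and section 3 treats the transition. Section 4 derives the asymmetry and the EDM, and section 5 combines them. Section 6 discusses colliders. All numbers are hand evaluations of the displayed formulas.

## 2 The Dirac singlet-doublet model at finite temperatures

We add a Dirac singlet $N$ and two Dirac doublets $L_\pm$ of hypercharge $\pm\frac12$, each with unit tau number. The three lepton numbers are conserved. The new terms are

$$
-\mathcal L=m_L(\bar L_-L_-+\bar L_+L_+)+\Big[m_S\bar N_LN_R+y(\bar L_-\tilde H+\bar L_+H)N+y_\nu\bar\ell_\tau\tilde HN_R+\text{h.c.}\Big].\tag{1}
$$

For $y_\nu=0$ this is two copies of the model of [1] at its custodial point $\lambda_u=\lambda_d=y$. The rotation between the copies is tau number. We set the allowed coupling $\bar L_-H\tau_R$ to zero.

Rephasings make $m_L$, $y$ and $y_\nu$ real, which leaves one invariant phase, that of $m_S$. We take $m_S=-i\mu$ with $\mu$ of a few GeV. A small $\mu$ is protected by CP. A small $\mathrm{Re}\,m_S$ is not protected: doublet loops shift it by about $y^2m_L/2\pi^2$ per e-fold of scale, so our choice involves a tuning of a few percent.

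Let $\langle H^\dagger H\rangle=\phi^2/2$, with $\phi=v=246$ GeV in the vacuum. Only $N$ and $(L_-^0+L_+^0)/\sqrt2$ mix, with mass matrix

$$
\mathcal M=\begin{pmatrix}m_S&y\phi\\y\phi&m_L\end{pmatrix}.\tag{2}
$$

Up to terms of order $\mu^2$, the masses are

$$
m_{1,2}=\frac{m_L}{2}(r\mp1),\qquad r=\sqrt{1+4x},\qquad x=\frac{y^2\phi^2}{m_L^2}.\tag{3}
$$

The zero temperature one-loop potential is $-\sum_im_i^4(\ln m_i^2-\frac32)/16\pi^2$. We use $m_1m_2=xm_L^2$ and fix the $\phi^2$ and $\phi^4$ counterterms so that $v$ and $m_h$ are unchanged. This gives

$$
V_F=\frac{m_L^4}{16\pi^2}F(x)+a_F\phi^2+b_F\phi^4,\tag{4}
$$

$$
F=2x+5x^2-(1+4x+2x^2)\ln x-(1+2x)\,r\,\ell=\tfrac43x^3-\big(\tfrac{19}{6}+2\ln x\big)x^4+\dots,\tag{5}
$$

where $\ell=\ln\frac{r+1}{r-1}$. The counterterms are

$$
a_F=\frac{y^2m_L^2}{16\pi^2}(xF''-F'),\qquad b_F=-\frac{y^4}{32\pi^2}F'',\tag{6}
$$

evaluated at $x_v=y^2v^2/m_L^2$, with

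$$
F'=8x-4(1+x)\ln x-\Big(3r+\frac1r\Big)\ell,\qquad F''=4-4\ln x-\frac4{r^2}-\Big(\frac6r-\frac2{r^3}\Big)\ell .
$$

The expansion (5) agrees with the thresholds in [4]. The fermions thus generate a positive sextic term and a negative quartic term.

Near $T=100$ GeV the doublets are Boltzmann suppressed. The light state contributes

$$
\frac{T^2m_1^2}{12}+\frac{m_1^4}{16\pi^2}\ln\frac{m_1^2}{13.9\,T^2},
$$

and its logarithm cancels the one in (5). For the top quark and gauge bosons we use the high temperature expansion [14], keeping only transverse modes in the cubic term. The Higgs and Goldstone bosons add $T^2(V''+3V'/\phi)/24$. With $K=y^6/16\pi^2m_L^2$, the result is

$$
V=A\phi^2-\mathcal ET\phi^3+B\phi^4+C\phi^6,\tag{7}
$$

$$
\begin{aligned}
A&=-\frac{m_h^2}{4}+2B_0v^2+a_F+\Big(D_0+\frac{m_h^2}{8v^2}+b_F\Big)T^2,\\
B&=\frac{\lambda_T}{4}+b_F+\Big(\frac{y^4}{12m_L^2}+\frac{8K}{3}\Big)T^2,\\
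C&=\frac{4K}{3}\Big(1-\frac{2\pi^2T^2}{m_L^2}\Big)-\frac{7\zeta(3)\,m_t^6}{64\pi^4v^6T^2}.
\end{aligned}\tag{8}
$$

The Standard Model coefficients are

$$
D_0=\frac{2m_W^2+m_Z^2+2m_t^2}{8v^2},\qquad \mathcal E=\frac{2m_W^3+m_Z^3}{6\pi v^3},\qquad B_0=\frac{3\sum_in_im_i^4}{64\pi^2v^4},
$$

$$
\frac{\lambda_T}{4}=\frac{m_h^2}{8v^2}-\frac{3}{64\pi^2v^4}\sum_in_im_i^4\Big(\ln\frac{m_i^2}{T^2}-c_i\Big).
$$

Here $i=W,Z,t$, with $n_i=(2,1,-4)$ and $c_i=(3.91,3.91,1.14)$. At our benchmark, the omitted fermionic $\phi^8$ and $\phi^{10}$ terms are below one percent of $C\phi^6$ throughout the wall.

## 3 Strong first order phase transition from TeV scale doublets

At the critical temperature, (7) has a double zero at $\phi=v_c$:

$$
V=\phi^2(\phi-v_c)^2\Big[C(\phi+v_c)^2+\frac{\mathcal ET}{2v_c}\Big].\tag{9}
$$

Matching coefficients gives two equations for $T_c$ and $v_c$,

$$
B=\frac{\mathcal ET}{2v_c}-2Cv_c^2,\qquad A=Cv_c^4+\frac{\mathcal ETv_c}{2}.\tag{10}
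$$

Our benchmark is

$$
y=2.2,\qquad m_L=1.7\text{ TeV},\qquad y_\nu=0.03 .\tag{11}
$$

The coupling $y$ lies between the two benchmark Yukawas of [1]. We use $m_{h,t,W,Z}=125,\,173,\,80.4,\,91.2$ GeV. Then $x_v=0.1013$, $F'=0.0426$, $F''=0.7877$ and $K=2.48\times10^{-7}\,\text{GeV}^{-2}$, so that

$$
A=-1147\text{ GeV}^2+0.1414\,T^2 .
$$

At $T=99$ GeV we have $B=-0.0123$, $C=2.92\times10^{-7}\,\text{GeV}^{-2}$ and $\mathcal E=0.0064$. Equations (10) are solved by

$$
T_c\simeq99\text{ GeV},\qquad v_c\simeq157\text{ GeV},\qquad v_c/T_c\simeq1.6 .\tag{12}
$$

Raising $m_L$ to 1.9 TeV lowers the ratio to about 1.2. At the benchmark, $A$ changes sign at 90 GeV, so the transition must complete. As in [1], we evaluate the asymmetry at $T_c$.

The wall obeys $\phi'=\sqrt{2V}$. On the symmetric side $\phi\propto e^{\kappa z}$, with

$$
\kappa=\sqrt{2A}\simeq21\text{ GeV}.\tag{13}
$$

Without the cubic term, the profile is exactly $\phi^2=v_c^2/(1+e^{-2\kappa z})$. The singlet mass behind the wall is $w_0\equiv m_1(v_c)=67.5$ GeV.

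### 3.1 Stability of the Higgs potential and Landau poles

As in [1], the large Yukawa coupling calls for an ultraviolet completion. With (4), the zero temperature potential drops below the electroweak vacuum at $\phi\simeq1.4$ TeV, compared with about 0.5 TeV in [1]. An operator $(H^\dagger H)^3/\Lambda^2$ with $\Lambda=2$ TeV removes the instability. It adds 9% to the fermionic sextic term and strengthens the transition, much as lowering $m_L$ by 5% would. We leave it out of (12), since the barrier exists without it.

The one-loop running is

$$
16\pi^2\frac{dy}{d\ln Q}=y\Big(\frac{17}{2}y^2+3y_t^2+\dots\Big).
$$

The fermion legs, the vertex and the Higgs leg contribute $\frac52$, $2$ and $4$ to the first coefficient. The Landau pole is near 10 TeV, and the loop parameter is $17y^2/32\pi^2=0.26$. A correction of this size to $K$ is absorbed by changing $m_L$ by about 12%.

## 4 CP violation in the Dirac singlet-doublet model

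### 4.1 The baryon asymmetry

We work in the wall frame. The symmetric phase is at $z<0$, and the plasma moves towards $+z$ with speed $v_w$. We integrate out the doublets and flip the sign of $N_L$. Up to relative corrections of order $x\le0.04$,

$$
-\mathcal L=m(z)\bar N_LN_R+D(z)\bar\nu_LN_R+\text{h.c.},\tag{14}
$$

$$
m=w(z)+i\mu,\qquad w=m_1(\phi),\qquad D^2=\xi w,\qquad \xi=\frac{y_\nu^2m_L}{2y^2}=0.158\text{ GeV}.
$$

The ratio $D^2/w$ is constant because both quantities are proportional to $\phi^2$.

We work at second order in $y_\nu$ and first order in $v_w$, and we treat the singlet as collisionless inside the wall. It scatters mainly through the operator $cH^\dagger H\bar NN$, where $c=2y^2/m_L$. The cross section on a Higgs boson is $c^2/32\pi$, which gives a rate $\Gamma_N$ of a few times $10^{-3}\,T$. This is much smaller than $\kappa$. The neutrino is strongly damped by comparison, and we keep its damping.

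**Singlet modes.** The frequency $\omega$ and transverse momentum $p_\perp$ are conserved. A boost along the wall removes $p_\perp$ and leaves the energy $E=(\omega^2-p_\perp^2)^{1/2}$. For spin $s=\pm1$, the chiral components obey

$$
(E+is\partial_z)R=m^*L,\qquad(E-is\partial_z)L=mR .\tag{15}
$$

Antiparticles obey the same equations with $\mu\to-\mu$. Let $\varepsilon=(E^2-\mu^2)^{1/2}$ and put

$$
R=\chi_+-is\chi_-,\qquad L=-is(\chi_++is\chi_-),\qquad\chi_\pm=\sqrt{\frac{E\mp s\mu}{\varepsilon}}\;u_\pm .\tag{16}
$$

Substitution reduces (15) to

$$
u_+'=-wu_++\varepsilon u_-,\qquad u_-'=wu_--\varepsilon u_+ .\tag{17}
$$

These equations contain neither $\mu$ nor $s$, so (16) displays all the CP violation explicitly.

Modes with $\varepsilon<w_0$ are totally reflected. For them $u_\pm$ are real and decay as $z\to+\infty$. Unit incoming flux corresponds to

$$
(u_+,u_-)\to\big(\cos(\varepsilon z+\delta),\,-\sin(\varepsilon z+\delta)\big)\quad\text{as }z\to-\infty .
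$$

We keep only these modes. Appendix B shows that, in the same wall approximation used below, the others add to the asymmetry.

**Conversion into neutrinos.** Let $G_s(q)$ be the retarded thermal neutrino propagator at longitudinal momentum $q$, and let $\rho_s=-\mathrm{Im}\,G_s/\pi$. At second order in $D$, the flux lost by a singlet mode is

$$
P_s=\int dq\,\rho_s(q)\,|\mathcal A_s(q)|^2,\qquad\mathcal A_s=\int dz\,e^{-iqz}D\,R .\tag{18}
$$

Define $\hat u_\pm(q)=\int dz\,e^{-iqz}\sqrt w\,u_\pm$. In $|\mathcal A_s|^2$, the cross term between $\chi_+$ and $\chi_-$ is independent of $\mu$, because $(E-\mu)(E+\mu)=\varepsilon^2$. The difference between particles and antiparticles is therefore

$$
\Delta|\mathcal A_s|^2=-\frac{2\pi s\mu\xi}{\varepsilon}\Lambda(q),\qquad\Lambda(q)=\frac{|\hat u_+|^2-|\hat u_-|^2}{\pi}.\tag{19}
$$

This holds to all orders in $w$ and $\mu$, for any wall shape. The function $\Lambda$ is even in $q$.

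Let $f$ be the Fermi-Dirac distribution. The singlet mode has occupation $f(\omega-v_w\varepsilon)$ and the neutrino has occupation $f(\omega-v_wq)$. Pauli factors cancel between the direct and inverse processes. The lepton number injected into the tau doublet per unit area and time is then

$$
J=\int\frac{d\omega\,d^2p_\perp}{(2\pi)^3}\sum_s\int dq\,\rho_s\,\Delta|\mathcal A_s|^2\,\big[f(\omega-v_w\varepsilon)-f(\omega-v_wq)\big].\tag{20}
$$

It vanishes for a static wall, as it must.

For hard momenta the neutrino self-energy is proportional to the plasma four-velocity (see [15]). The propagator is

$$
G_s=\frac{E'-sq}{p^2-q^2},\qquad p^2=E^2-m_\ell^2+i\omega\Gamma,\qquad\mathrm{Im}\,p>0,\tag{21}
$$

where $E'$ is independent of $q$ and $s$. The thermal mass is $m_\ell^2=(3g^2+g'^2)T^2/16=860\text{ GeV}^2$. Soft gauge boson exchange gives the width

$$
\Gamma\simeq\frac{T}{16\pi}\Big[2g^2\ln\Big(1+\frac{m_D^2}{m_W^2}\Big)+(g^2+g'^2)\ln\Big(1+\frac{m_D^2}{m_Z^2}\Big)\Big],
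$$

with $m_D^2\simeq11g^2T^2/6$. This runs from $0.07\,T$ at $\phi=v_c/2$ to $0.04\,T$ at $\phi=v_c$. We use the constant value $\Gamma=0.06\,T$.

Only the difference

$$
\rho_+-\rho_-=-\frac{2q\,\omega\Gamma}{\pi\,|p^2-q^2|^2}
$$

enters (20), so $E'$ drops out. The bracket in (20) equals $-v_w(\varepsilon-q)f'(\omega)$. Its term in $\varepsilon$ integrates to zero, since $\Lambda$ is even and $\rho_+-\rho_-$ is odd. Using $d^2p_\perp=2\pi\varepsilon\,d\varepsilon$, we find

$$
J=-\frac{v_w\mu\xi}{2\pi}\,\mathcal I,\qquad\mathcal I=\int_0^{w_0}d\varepsilon\int_E^\infty d\omega\,[-f'(\omega)]\,\mathcal G,\tag{22}
$$

$$
\mathcal G=\frac2\pi\int dq\,\Lambda(q)\frac{q^2\,\omega\Gamma}{|p^2-q^2|^2}=\frac2\pi\,\mathrm{Re}\Big[p\int_0^\infty d\zeta\;\mathcal C(\zeta)\,e^{ip\zeta}\Big].\tag{23}
$$

Here $\mathcal C(\zeta)=\int dq\,\Lambda\,e^{iq\zeta}$. The second form follows from $\int_0^\infty\cos(q\zeta)e^{ip\zeta}d\zeta=ip/(p^2-q^2)$.

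**The line shape.** We can find $\mathcal C$ without solving (17). Let a tilde denote evaluation at $z+\zeta$, and let $Y=u_+\tilde u_+-u_-\tilde u_-$. The convolution theorem gives

$$
\mathcal C(\zeta)=2\int dz\,\sqrt{w\tilde w}\;Y .\tag{24}
$$

Equation (17) gives $(u_+\tilde u_++u_-\tilde u_-)'=-(w+\tilde w)Y$. Integrating over $z$ with the boundary conditions above,

$$
\int dz\,(w+\tilde w)\,Y=\cos\varepsilon\zeta\tag{25}
$$

for every wall. Setting $\zeta=0$ yields the sum rule $\int dq\,\Lambda=1$. The wall shape can therefore redistribute the CP asymmetry in $q$, but cannot change its total weight.

For the exponential profile $w\propto e^{2\kappa z}$, we have $2\sqrt{w\tilde w}=(w+\tilde w)\,\mathrm{sech}\,\kappa\zeta$. Equations (24) and (25) then give exactly

$$
\mathcal C=\frac{\cos\varepsilon\zeta}{\cosh\kappa\zeta},\qquad\Lambda=\frac1{4\kappa}\sum_\pm\mathrm{sech}\frac{\pi(q\pm\varepsilon)}{2\kappa}.\tag{26}
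$$

Since $\Lambda>0$, all reflected modes contribute with the same sign. With $\beta(t)=\sum_{n\ge0}(-1)^n/(t+n)$, equation (23) becomes

$$
\mathcal G=\frac1{\pi\kappa}\,\mathrm{Re}\Big[p\sum_\pm\beta\Big(\frac12-\frac{i(p\pm\varepsilon)}{2\kappa}\Big)\Big].\tag{27}
$$

We use (27) for the physical wall, which is exponential on the symmetric side and then saturates. Appendix B computes the effect of saturation in three limits. In each it raises the on-shell value of $\Lambda$, by less than 30%.

For the benchmark we set $E=\varepsilon$. In the damping term we replace $\omega$ by its thermal mean, about 170 GeV, so that $\omega\Gamma=1000\text{ GeV}^2$. Equation (27) gives

| $\varepsilon$ [GeV] | 0 | 15 | 30 | 45 | 60 | 67.5 |
|---|---|---|---|---|---|---|
| $\mathcal G$ | 0.06 | 0.09 | 0.22 | 0.47 | 0.79 | 0.95 |

and hence

$$
\mathcal I=\int_0^{w_0}d\varepsilon\,f(\varepsilon)\,\mathcal G\simeq9.2\text{ GeV}.\tag{28}
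$$

This is not very sensitive to the inputs. Without thermal mass and damping it would be 21 GeV, and doubling $\Gamma$ lowers it by about 20%. An infinitely thin wall, the opposite extreme, has $\mathcal C=e^{-k|\zeta|}$ with $k=(w_0^2-\varepsilon^2)^{1/2}$, and gives 3.9 GeV.

**Diffusion and sphalerons.** The wall injects $J$ into the tau doublet and $-J$ into the singlet. No quark density is sourced, so strong sphalerons have nothing to act on.

The doublet diffusion constant is $D_\ell\simeq100/T$ [16]. That of the singlet, $1/3\Gamma_N$, is similar, and we set the two equal. The singlet density is then minus the doublet density $n$.

Behind the wall the two species mix and $n$ relaxes. The rate is the usual damped oscillation rate [15],

$$
\Gamma_m=\frac{\xi w_0^3\,\Gamma}{(w_0^2-m_\ell^2)^2+\omega^2\Gamma^2}\simeq2\times10^{-4}\,T .\tag{29}
$$

The density obeys

$$
D_\ell n''-v_wn'-\Gamma_m\theta(z)\,n=-J\delta(z).
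$$

In front of the wall its solution is

$$
n=\frac{2J\,e^{v_wz/D_\ell}}{v_w+\sqrt{v_w^2+4D_\ell\Gamma_m}}.\tag{30}
$$

The doublet chemical potential is $3n/T^2$. Weak sphalerons therefore produce baryons at the rate $\dot n_B=-\frac92\Gamma_{\rm ws}\,n/T^3$, where $\Gamma_{\rm ws}\simeq6.2\times10^{-7}\,T^4$ is the Chern-Simons diffusion rate [17]. Integrating over $z<0$ with $dt=dz/v_w$,

$$
\boxed{\,n_B=\frac{9\,\Gamma_{\rm ws}D_\ell}{2\pi T^3}\;\frac{\mu\,\xi\,\mathcal I}{v_w\Big(v_w+\sqrt{v_w^2+4D_\ell\Gamma_m}\Big)}\,}\tag{31}
$$

Together with (22) and (27), this is our main result.

### 4.2 The electron electric dipole moment

Electron number is conserved and the charged fermions do not couple to the Higgs. The leading contribution is therefore the two-loop $W$ diagram. For one copy of the singlet-doublet sector it is [18]

$$
\frac{|d_e|}{e}=\frac{\alpha_W^2m_e}{32\pi^2m_W^2}\Big|\sum_jm_Lm_j\,\mathrm{Im}(V_{2j}V_{3j})\,I_j\Big|,\tag{32}
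$$

$$
I_j=\int_0^1\frac{(1-t)\,dt}{M_j^2-t(1-t)m_W^2}\ln\frac{M_j^2}{t(1-t)m_W^2},\qquad M_j^2=(1-t)m_L^2+tm_j^2 .
$$

Here $V$ diagonalizes the neutral mass matrix. The prefactor equals $5.7\times10^{-27}$ cm.

At the custodial point only the two eigenstates of (2) contribute, and each doublet carries half of their doublet weight. The two copies together give $\sum_jc_jI_j$, where the $c_j$ are defined, up to a common sign, by

$$
\sum_jc_j\,h(m_j^2)=m_L\,\mathrm{Im}\big[\mathcal M\,h(\mathcal M^\dagger\mathcal M)\big]_{22}
$$

for any function $h$. Choosing $h=1$ gives $c_1+c_2=0$. Choosing $h(m^2)=m^2$ gives

$$
|c_1|=\frac{y^2v^2m_L|\mu|}{m_2^2-m_1^2},\qquad m_2^2-m_1^2=r\,m_L^2 .
$$

For heavy doublets, $m_L^2I_1\simeq\mathsf L+1$ and $m_L^2I_2\simeq\mathsf L/2+1$, where $\mathsf L=\ln(m_L^2/m_W^2)$. Thus

$$
\frac{|d_e|}{e}\simeq\frac{\alpha_W^2m_e}{64\pi^2m_W^2}\,\frac{y^2v^2|\mu|}{r\,m_L^3}\,\mathsf L\simeq0.88\times10^{-30}\text{ cm}\times\frac{|\mu|}{\text{GeV}}.\tag{33}
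$$

The limit of [5] allows $|\mu|\le4.6$ GeV.

## 5 Combined results

We divide (31) by the entropy density $s$, with $g_*=110.25$. At the benchmark,

$$
\frac{n_B}{s}\simeq2.8\times10^{-12}\;\frac{\mu/\text{GeV}}{v_w\big(v_w+\sqrt{v_w^2+0.08}\big)}.\tag{34}
$$

Requiring the observed value, $8.6\times10^{-11}$, fixes $\mu$ and therefore the EDM.

| $v_w$ | $\mu$ [GeV] | $\lvert d_e\rvert$ [$10^{-30}\,e$ cm] |
|---|---|---|
| 0.10 | 1.2 | 1.1 |
| 0.15 | 2.2 | 1.9 |
| 0.20 | 3.4 | 3.0 |
| 0.24 | 4.6 | 4.0 |

The limit is 4.1 in these units, and the benchmark of [1] lies near 87. The first row uses the wall velocity adopted for the rate estimates in [1].

Equation (34) omits the transmitted modes and the saturation of the wall, which both tend to raise the asymmetry. It also neglects the following effects.

- The singlet mass receives thermal corrections of order $y^2T^2/3m_L\simeq9$ GeV, to be compared with $w_0=67.5$ GeV.
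- Singlet collisions inside the wall leave a helicity asymmetry that converts later. We estimate its relative size as $(\omega\Gamma/w_0^2)(\kappa/w_0)\sim0.1$.
- In front of the wall, the tau Yukawa, the neutrino Yukawa and sphaleron back-reaction have rates of at most about $5\times10^{-6}\,T$. Each is a correction of order $5\%$ or less for $v_w\ge0.1$.
- As in [1], we ignore hypercharge screening, supercooling and higher loops.

We judge (34) to be accurate to about a factor of two. This is an estimate of the error, not a bound.

## 6 Collider constraints

The vacuum spectrum has one neutral fermion at $m_1=158$ GeV and doublet states between 1.7 and 1.9 TeV. The doublets lie well above the 1045 GeV limit on tau-flavored vector-like doublets [20]. The singlet is too heavy to appear in Higgs or $Z$ decays. It decays promptly to $\tau W$, $\nu Z$ and $\nu h$, and leaves no relic.

The null vector of the neutral mass matrix gives the mixing with the tau neutrino,

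$$
|\theta|^2=(1+x_v)\frac{y_\nu^2m_L^2}{2y^4v^2}=1.0\times10^{-3}.
$$

The global fit of [19] allows up to $1.8\times10^{-3}$.

Appendix A gives $T=0$, $S\simeq0.01$, and a reduction of the Higgs couplings by about 2%. These are compatible with present data [21]. From (4), the Higgs trilinear coupling is larger than its tree-level Standard Model value by the factor

$$
1+\frac{8v^4K\,F'''(x_v)}{3m_h^2}\simeq1.9 .
$$

The most direct test is $gg\to h^*\to N\bar N$. It proceeds through a coupling of about $2m_1/v$ and leads to $\tau\tau WW$ and related final states. We have not recast multilepton searches for this channel, so agreement with them is not established here.

## 7 Conclusions and outlook

Fermion induced electroweak baryogenesis remains possible after the twentyfold improvement of the electron EDM limit. In the model (1), one set of fermions gives $v_c/T_c\simeq1.6$ and the observed asymmetry, with an EDM below the current limit for $v_w\lesssim0.24$.

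The source is leptonic, so the conversion efficiency assumed in [1] is replaced by a calculation. The expansion in mass over energy is replaced by the exact relations (19) and (25), and the wall width follows from the potential.

The costs are twice the field content of [1], a tuning of the singlet mass at the level of a few percent, and a Landau pole near 10 TeV. The main open problems are the wall velocity, the two-loop potential and the singlet pair signal at the LHC. At our benchmark with $v_w\ge0.1$, the model predicts $|d_e|\gtrsim10^{-30}\,e\,$cm. An improvement of the measurement by one order of magnitude would test this.

## A Electroweak precision and Higgs couplings

For $y_\nu=0$ the new sector preserves custodial $SU(2)_R$, so the $T$ parameter vanishes at one loop.

Let $\bar m_j=(-m_1,m_2)$ be the signed eigenvalues of (2). Their doublet fractions are $U_j^2=(\sin^2\vartheta,\cos^2\vartheta)$, where $\sin^22\vartheta=4x/(1+4x)$. In terms of the vector self-energy $\Pi_V$,

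$$
\Pi_{3Y}=\tfrac12\Big[\Pi_V(m_L,m_L)-\sum_jU_j^2\,\Pi_V(\bar m_j,m_L)\Big].
$$

With $S=-16\pi\Pi'_{3Y}(0)$ [22],

$$
S=\frac4\pi\sum_jU_j^2\int_0^1dt\,t(1-t)\Big[\ln\frac{M_j^2}{m_L^2}+\frac12-\frac{\bar m_jm_L}{2M_j^2}\Big].
$$

At first order in $x_v$, the light and heavy states contribute $-x_v/18$ and $x_v/6$ to the sum. Hence $S\simeq4x_v/9\pi=0.014$.

A Dirac loop with unit scalar coupling and signed masses $a,b$ adds to a scalar kinetic term

$$
z(a,b)=\frac1{4\pi^2}\int_0^1dt\,t(1-t)\Big[3\ln\frac{Q^2}{M^2}-1-\frac{ab}{M^2}\Big],\qquad M^2=ta^2+(1-t)b^2 .
$$

The Higgs and Goldstone bosons receive

$$
\delta Z_h=y^2\Big\{\sin^22\vartheta\,\big[z(\bar m_1,\bar m_1)+z(\bar m_2,\bar m_2)\big]+2\cos^22\vartheta\;z(\bar m_1,\bar m_2)\Big\},
$$

$$
\delta Z_G=2y^2\big[\cos^2\vartheta\;z(\bar m_1,m_L)+\sin^2\vartheta\;z(\bar m_2,m_L)\big].
$$

The difference is independent of $Q$ and equals about 0.034 at the benchmark. The Higgs couplings to Standard Model fermions are reduced by half this amount.

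## B Wall saturation and transmitted modes

**Saturation.** Take $w=w_0\sigma$ with $\sigma=1/(1+e^{-2\kappa z})$. We compare the on-shell value $\Lambda(q=\varepsilon)$ with (26).

For $\varepsilon=0$, equation (17) is solved by $u_+=(1-\sigma)^\gamma$ and $u_-=0$, where $\gamma=w_0/2\kappa\simeq1.6$. Then

$$
\Lambda(0)=\frac1{2\kappa}\,\frac{\gamma\,\Gamma(\gamma)^2}{\Gamma(\gamma+\frac12)^2},
$$

where $\Gamma$ here denotes Euler's function. This is 1.17 times the value from (26).

For $\varepsilon\gg\kappa$ and forward propagation, the outgoing wave at $\mu=0$ is $L=e^{-i\varepsilon z+i\Phi}$, $R=wL/2\varepsilon$. Its phase is

$$
\Phi=-\lambda\big[\sigma+\ln(1-\sigma)\big],\qquad\lambda=\frac{w_0^2}{4\kappa\varepsilon}.
$$

Equations (16) and (19) then give

$$
\Lambda=-\frac{\lambda}{2\pi\kappa}\,\mathrm{Im}\big(a_{3/2}^*a_{1/2}\big),\qquad a_n=\int_0^1\frac{\sigma^{n-1}e^{i\Phi}}{1-\sigma}\,d\sigma .
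$$

For $\lambda\gg1$, expanding about $\sigma=0$ gives $a_n\simeq b_n+\frac{2-n}{3}b_{n+1}$, with $b_n=\frac12\Gamma(n/2)(2i/\lambda)^{n/2}$. Hence

$$
4\kappa\Lambda\simeq1+0.25\,\lambda^{-1/2}.
$$

For $\lambda\ll1$, we have $a_{3/2}\simeq i/\lambda$ and $a_{1/2}-a_{3/2}\simeq2$. Hence $4\kappa\Lambda\to4/\pi$.

In all three limits, (26) is an underestimate by less than 30%.

**Transmitted modes.** For $\varepsilon>w_0$ we neglect reflection above the barrier. One mode arrives from the broken phase with momentum $-k_0=-(\varepsilon^2-w_0^2)^{1/2}$. The other arrives from the symmetric phase with momentum $\varepsilon$. In the exponential approximation, each carries one of the two peaks of (26).

Their population factors in (20) add up to

$$
(|q|-k_0)-(\varepsilon-|q|)=\varepsilon-k_0-2t,\qquad t=\varepsilon-|q| .
$$

The weight in $t$ is the product of a hyperbolic secant centered at $0$ and a Lorentzian centered at $m_\ell^2/2\varepsilon$. Both are symmetric and unimodal, so the mean of $t$ lies between these two points.

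Since $\varepsilon-k_0\ge w_0^2/2\varepsilon$, the transmitted modes contribute with the sign of (22) whenever $w_0^2>2m_\ell^2$. At the benchmark $w_0^2=5.3\,m_\ell^2$.

## References

1. D. Egana-Ugrinovic, arXiv:1707.02306.
2. V. Kuzmin, V. Rubakov and M. Shaposhnikov, Phys. Lett. B 155 (1985) 36.
3. M. Carena, A. Megevand, M. Quirós and C. Wagner, hep-ph/0410352.
4. H. Davoudiasl, I. Lewis and E. Pontón, arXiv:1211.3449.
5. T. Roussy et al., Science 381 (2023) 46.
6. G. Giudice and M. Shaposhnikov, hep-ph/9311367.
7. A. Angelescu and P. Huang, arXiv:1812.08293.
8. Q.-H. Cao, K. Hashino, X.-X. Li, Z. Ren and J.-H. Yu, arXiv:2103.05688.
9. C. Grojean, G. Servant and J. Wells, hep-ph/0407019.
10. A. Cohen, D. Kaplan and A. Nelson, Phys. Lett. B 245 (1990) 561; Nucl. Phys. B 349 (1991) 727.
11. P. Hernández and N. Rius, hep-ph/9611227.
12. E. Fernández-Martínez et al., arXiv:2007.11008 and arXiv:2210.16279.
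13. J. Cline, K. Kainulainen and D. Tucker-Smith, arXiv:1702.08909.
14. M. Quirós, hep-ph/9901312.
15. J. Ghiglieri and M. Laine, arXiv:1605.07720.
16. M. Joyce, T. Prokopec and N. Turok, hep-ph/9410281.
17. J. Annala and K. Rummukainen, arXiv:2301.08626.
18. T. Abe, R. Kitano and R. Sato, arXiv:1411.1335; T. Abe, arXiv:1702.07236, eqs. (2.20)–(2.21).
19. M. Blennow et al., arXiv:2306.01040.
20. CMS Collaboration, arXiv:2202.08676.
21. ATLAS Collaboration, arXiv:2207.00092; CMS Collaboration, arXiv:2207.00043.
22. M. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.
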